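\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}{Observation}
\newcommand{\dg}{^{\circ}}
\newcommand{\R}{\mathbb{R}}

\title{Stabbing Pairwise Intersecting Caps by Four Points,\\
and Pseudo-Disks That Need Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Danzer and Stach\'o, four points suffice to stab any set of
pairwise intersecting disks in the plane, and Carmi, Katz, and Morin showed how
to find such points in linear time. We extend both statements to arbitrary caps
on the sphere. Equivalently, halfplanes and exteriors of disks may be mixed with
the disks. The number four is optimal. The proof is short and does not use the
planar theorem. We then show that the theorem does not extend to pseudo-disks,
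by constructing fifteen pairwise intersecting pseudo-disks that cannot be
stabbed by four points. This answers a question of P\'alv\"olgyi and Z\'olomy in
the negative.
\end{abstract}

\section{Introduction}

Let $D$ be a finite family of regions, every two of which intersect. A point set
$S$ \emph{stabs} $D$ if each member of $D$ contains a point of $S$. Gallai asked
how many points are needed when the regions are disks in the plane.

Danzer~\cite{Danzer} and Stach\'o~\cite{Stacho} proved that four points are
enough. Har-Peled et al.~\cite{HP} found five stabbing points in linear time,
and Carmi, Katz, and Morin~\cite{CKM} found four in linear time, by an extensive
case analysis. Later work gave simpler algorithms for five points~\cite{BBW},
and a bound of five for geodesic disks in a simple polygon~\cite{ACM}.

In this paper we ask how far the bound of four extends. Stereographic projection
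turns the disks, halfplanes, and exteriors of disks of the extended plane into
caps of the sphere. The planar theorem applies to the caps that miss the center
of projection, so it gives five points for caps. We show that the fifth point is
never needed.

\begin{theorem}\label{thm:caps}
Every set of $n$ pairwise intersecting closed caps on the two-dimensional sphere
can be stabbed by four points. Such points can be found deterministically in
$O(n)$ time.
\end{theorem}

The theorem of~\cite{CKM} is the special case in which the caps do not cover the
sphere. We are not aware of an earlier proof of the general case, even without
the algorithm. Our algorithm first applies a M\"obius transformation that makes
the smallest cap as large as possible. This normalization was studied by Bern and
Eppstein~\cite{BE} for graph drawing and meshing. It takes the place of the
smallest disk meeting all disks, which is the starting point of~\cite{CKM}.
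After it, only three cases remain.

As for lower bounds, Gr\"unbaum~\cite{Grunbaum} showed that three points do not
suffice for disks (see also~\cite{Danzer,HP}), so Theorem~\ref{thm:caps} is
tight. The natural next step is to replace circles by arbitrary closed curves. A
family of \emph{pseudo-disks} is a family of closed Jordan regions in the plane,
any two of whose boundaries meet in at most two points. Agarwal et
al.~\cite{ANPPSS} proved that pairwise intersecting pseudo-disks can be stabbed
by a constant number of points. P\'alv\"olgyi and Z\'olomy~\cite{PZ} extended
this to \emph{non-piercing} families, in which the difference of any two regions
is connected. They asked whether four points always suffice, for non-piercing
families or at least for pseudo-disks~\cite[Question~1]{PZ}. A recent theorem of
Lee~\cite[Theorem~2.3]{Lee} gives four points for polygonal pseudo-disks under
the extra assumption that some three of every four have a common point. In
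general, the answer to both questions is no.

\begin{theorem}\label{thm:pseudo}
There are fifteen pairwise intersecting pseudo-disks in the plane, forming a
non-piercing family, that cannot be stabbed by four points.
\end{theorem}

We do not determine the optimal constant for pseudo-disks. In particular, it
remains open whether five points always suffice.

\section{The Setup and Preliminaries}

The \emph{cap} with center $u$ and radius $\theta$ is the set of points $p$ of
the unit sphere with $p\cdot u\ge\cos\theta$. Two caps intersect if and only if
the angle between their centers is at most the sum of their radii. Until
Section~\ref{sec:pseudo}, $D$ is a set of $n$ pairwise intersecting caps. We may
assume that $0<\theta<180\dg$ for all of them, since a one-point cap stabs $D$
and the whole sphere can be discarded. M\"obius transformations map caps to caps,
so we are free to apply them.

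\begin{lemma}\label{lem:normal}
Either two points stab $D$, or some M\"obius transformation brings $D$ to the
following position. The smallest radius $\theta^*$ of a cap is less than
$90\dg$, and the origin lies in the convex hull of the centers of the caps of
radius $\theta^*$.
\end{lemma}

\begin{proof}
Suppose that some point $y$ of the closed unit ball satisfies
$y\cdot u\ge\cos\theta$ for all caps. Then the endpoints of any chord through $y$
stab $D$. So assume that there is no such point.

For $x=(x_0,x')$ and $z=(z_0,z')$ in $\R\times\R^3$, put
$\langle x,z\rangle=x_0z_0-x'\cdot z'$, and let $\Lambda=\{x: x_0\ge|x'|\}$.
Represent a cap $d$ by $a(d)=(\cot\theta,\,u/\sin\theta)$. This is a bijection
between caps and vectors $a$ with $\langle a,a\rangle=-1$, and $p\in d$ if and
only if $\langle(1,p),a(d)\rangle\le0$. The linear maps that preserve
$\langle\cdot,\cdot\rangle$ and $\Lambda$ act on the boundary rays of $\Lambda$
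as M\"obius transformations, and they act accordingly on the vectors $a(d)$.

By our assumption, every nonzero $x\in\Lambda$ has $\langle x,a(d)\rangle>0$ for
some $d\in D$. Hence
\[
Q=\{x\in\Lambda:\ \langle x,a(d)\rangle\le1\text{ for all }d\in D\}
\]
is compact. Let $x^*$ maximize $\langle x,x\rangle$ over $Q$. The maximum is
positive, so after one of the above maps we have $x^*=(\lambda,0)$ with
$\lambda>0$. Now $\lambda\cot\theta\le1$ for all caps. Equality holds for some
cap, since otherwise $x^*$ could be scaled up. Thus $\cot\theta^*=1/\lambda>0$.

Suppose that the origin is not in the convex hull of the centers of the smallest
caps. Then some vector $y$ has $y\cdot u>0$ for all these centers. For a suitable
$c>0$ and all small $\varepsilon>0$, the point
$x=(1+c\varepsilon)(\lambda,\varepsilon y)$ lies in $Q$, and
$\langle x,x\rangle=(1+c\varepsilon)^2(\lambda^2-\varepsilon^2|y|^2)>\lambda^2$.
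This contradicts the choice of $x^*$.
\end{proof}

From now on $D$ is in this position. Choose a minimal set of caps of radius
$\theta^*$ whose centers contain the origin in their convex hull $\Delta$. It has
at most four members, by Carath\'eodory's theorem. It has at least three, because
caps of radius $\theta^*<90\dg$ with antipodal centers are disjoint. If it has
three members, put $s=0$. Otherwise $\Delta$ is a tetrahedron with the origin in
its interior, and we let $s$ be the distance from the origin to its boundary. In
both cases there are three chosen caps $d_1,d_2,d_3$ whose centers span a plane
at distance $s$ from the origin, and the point of this plane nearest to the
origin lies in the triangle formed by these centers.

We write points of the sphere as (latitude, longitude). For $0<L<90\dg$, let
\[
T(L)=\{\text{north pole},\ (-L,0\dg),\ (-L,120\dg),\ (-L,240\dg)\},
\]
and let $\overline T(L)$ be its mirror image in the equator.

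\medskip\noindent\textbf{Base setting.} We rotate the sphere so that the centers
of $d_1,d_2,d_3$ have latitude $-\arcsin s$. After relabeling, their longitudes
in cyclic order are $\varepsilon_1$, $120\dg+\varepsilon_2$, and
$240\dg+\varepsilon_3$. We rotate about the polar axis so that
$\max_i\varepsilon_i=-\min_i\varepsilon_i$.

\medskip\noindent\textbf{Alternative setting.} We rotate the sphere so that $d_1$
is centered at the north pole.

\medskip\noindent\textbf{Extremal caps.} The following notation describes the
caps of radius at least $a$ that miss $T(L)$. Put
\[
k=\tan\Bigl(45\dg+\frac L2\Bigr),\qquad
m=\sqrt{1-\tfrac34\cos^2L},\qquad \psi=\arctan(2\tan L),\qquad
\rho=\arctan(2k),
\]
and, whenever these are defined,
\[
\alpha=\arccos(k\cot a),\qquad
\ell^\pm=-\psi\pm\arccos\frac{\cos a}{m},\qquad M=\ell^-+a .
\]
We name the following caps.
\begin{itemize}
\item $V$ has center $(90\dg-\rho,\,180\dg)$ and radius $\rho$.
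\item $U^\pm$ have centers $(90\dg-a,\,180\dg\pm(60\dg-\alpha))$ and radius $a$.
\item $W^\pm$ have centers $(\ell^\pm,\,180\dg)$ and radius $a$.
\end{itemize}
Observation~\ref{obs:T} in Section~\ref{sec:obs} shows that these are the only
caps that we need to examine.

\section{Stabbing Large Caps}\label{sec:warmup}

We begin with the easiest case, which already shows the method. Here we assume
the alternative setting.

\begin{lemma}\label{lem:large}
If $\theta^*\ge65\dg$, then $T(3.8\dg)$ stabs $D$.
\end{lemma}

\begin{proof}
Let $L=3.8\dg$ and $a=\theta^*$, and suppose that $d\in D$ misses $T(L)$. We have
$\tan\rho<2.14<\tan65\dg$, so $\rho<a$. By Observation~\ref{obs:T}(ii), all
points of $d$ have latitude at most $M=\ell^-+\theta^*$.

The expression $\cos L\sin\theta+\sin L\,(\sec\theta-2\cos\theta)$ increases with
$\theta$ on $[65\dg,90\dg)$, and it exceeds $1.005$ at $\theta=65\dg$. Take
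$\theta=\theta^*$, multiply by $\cos\theta^*$, and put $\ell=90\dg-2\theta^*$.
We get
\[
m\cos(\ell+\psi)=\tfrac12\cos L\cos\ell-\sin L\sin\ell>\cos\theta^* .
\]
Hence $\ell^-<\ell$, that is, $M<90\dg-\theta^*$. But $d_1$ consists of the
points of latitude at least $90\dg-\theta^*$. So $d$ misses $d_1$, a
contradiction.
\end{proof}

\section{Stabbing by Four Points --- The Algorithm}

\subsection{Outline and Intuition}

After the normalization, a cap that escapes our four points has to be large and
has to meet each of the smallest caps. If $\theta^*$ is large, one smallest cap
is enough to exclude it. If the origin lies deep inside $\Delta$, the smallest
caps surround the sphere well, and the facet normals of $\Delta$ stab $D$.
Otherwise $d_1,d_2,d_3$ are spread almost evenly near the equator. We then try
two candidate sets. A cap that escapes the first must lie in the south, and a cap
that escapes the second must lie in the north. Two such caps would be disjoint,
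so one of the candidates succeeds.

\subsection{The Algorithm}

Apply Lemma~\ref{lem:normal}, and stop if it yields two stabbing points.
Otherwise compute $\theta^*$, $\Delta$, and $s$, and put
\[
\gamma=\begin{cases}\sin^2(\theta^*/2)&\text{if }\theta^*\le60\dg,\\
3/11&\text{if }\theta^*>60\dg.\end{cases}
\]
\begin{itemize}
\item $\theta^*\ge65\dg$: In the alternative setting, set $S=T(3.8\dg)$.
\item $\theta^*<65\dg$ and $s\ge\gamma$: Let $S$ consist of the inner unit normals
of the four facets of $\Delta$.
\item $\theta^*<65\dg$ and $s<\gamma$: Let $L'=18\dg$ if $\theta^*\le60\dg$, let
$L'=14\dg$ if $60\dg<\theta^*\le62.5\dg$, and let $L'=10\dg$ otherwise. In the
base setting, set $S=T(23\dg)$ if this set stabs $D$, and set $S=\overline T(L')$
if it does not.
\end{itemize}
Finally, map $S$ back by the inverses of the transformations applied.

\subsection{Running Time}

We work in the real RAM model with square roots. An LP-type problem with $n$
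linear constraints in fixed dimension, whose constant-size subproblems take
constant time, can be solved deterministically in $O(n)$ time~\cite{CM}.
Lemma~\ref{lem:normal} requires two such problems.

The first is to minimize $|y|$ subject to $y\cdot u\ge\cos\theta$ for all caps.
If it has no solution in the unit ball, then a basis of at most four constraints
certifies this. The second is to maximize $\langle x,x\rangle$ over $Q$. We keep
the caps of that basis in every subproblem, so that all feasible regions are
compact. The optimum is then unique, because the set
$\{x\in\Lambda:\langle x,x\rangle\ge t\}$ is strictly convex for $t>0$.

The vertices of $\Delta$ are found by linear programming in fixed dimension.
Transforming the caps and testing one candidate set take $O(n)$ time, and the
remaining steps take constant time.

\section{Correctness}

The case $\theta^*\ge65\dg$ is Lemma~\ref{lem:large}. We treat the other two
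cases in turn, which completes the proof of Theorem~\ref{thm:caps}.

\subsection{Proof of Case $\theta^*<65\dg$ and $s\ge\gamma$}

Here $s>0$, so $\Delta$ is a tetrahedron. Write
$\Delta=\{z: z\cdot t_i\ge-s_i,\ i=1,\dots,4\}$, where $S=\{t_1,\dots,t_4\}$ and
$s_i\ge s$. Suppose that a cap of $D$, with center $u$ and radius $\theta$,
misses $S$. The origin is interior to the convex hull of $S$, so
$\theta^*\le\theta<90\dg$.

Put $z=-su/\cos\theta$. Since $u\cdot t_i<\cos\theta$, we have $z\cdot t_i>-s$ for
all $i$, so $z$ is interior to $\Delta$. Therefore some vertex $w$ of $\Delta$
satisfies $u\cdot w<u\cdot z=-s/\cos\theta$. Our cap meets the cap of radius
$\theta^*$ centered at $w$, so $u\cdot w\ge\cos(\theta+\theta^*)$. Consequently,
\[
s<-\cos\theta\cos(\theta+\theta^*)
=-\tfrac12\cos\theta^*-\tfrac12\cos(2\theta+\theta^*).
\]
The right-hand side is always at most $\sin^2(\theta^*/2)$. If $\theta^*>60\dg$,
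it decreases in $\theta$ on $[\theta^*,90\dg)$. With $h=\cos\theta^*$, it is then
at most $h(1-2h^2)\le\sqrt{2/27}<3/11$. In both cases $s<\gamma$, a
contradiction.

\subsection{Proof of Case $\theta^*<65\dg$ and $s<\gamma$}

We are in the base setting. Let $g$ be the largest of the three gaps between the
longitudes of consecutive centers of $d_1,d_2,d_3$. The polar axis meets the
triangle formed by these centers, so $120\dg\le g\le180\dg$. The centers are at
most $2\theta^*$ apart, and hence
\begin{equation}\label{eq:gap}
\sqrt{1-s^2}\,\sin(g/2)\le\sin\theta^* .
\end{equation}

\begin{claim}\label{cl:ranges}
For one of the following three ranges we have $a\le\theta^*\le b$,
$\arcsin s\le\sigma$, and $|\varepsilon_i|\le\delta$ for $i=1,2,3$, and the
algorithm uses the listed value of $L'$.
\[
\begin{array}{c|ccccc}
\text{range}&a&b&\sigma&\delta&L'\\\hline
1&57\dg&60\dg&14.5\dg&7\dg&18\dg\\
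2&60\dg&62.5\dg&16\dg&15\dg&14\dg\\
3&62.5\dg&65\dg&16\dg&21.1\dg&10\dg
\end{array}
\]
\end{claim}

\begin{proof}
If $\theta^*<57\dg$, then $s<\sin^2 28.5\dg<0.228$, and \eqref{eq:gap} gives
$\sin\theta^*>0.843>\sin57\dg$. This is impossible, so $\theta^*\ge57\dg$. The
bounds on $s$ follow from $1/4<\sin14.5\dg$ and $3/11<\sin16\dg$.

Every gap lies between $360\dg-2g$ and $g$. Thus any two of the $\varepsilon_i$
differ by at most $2(g-120\dg)$, and so $|\varepsilon_i|\le g-120\dg$. By
\eqref{eq:gap}, $g\le2\arcsin(\sin b/\cos\sigma)$. In the three ranges this is
less than $127\dg$, $135\dg$, and $141.1\dg$, respectively.
\end{proof}

Fix such a range. We analyze $T(23\dg)$ in the base setting. To analyze
$\overline T(L')$, we reflect the scene in the equator and consider $T(L')$. In
either situation the center of $d_1$ is $(\eta,\varepsilon_1)$, where
\[
\eta\in[-\sigma,0]\ \text{ if }L=23\dg,\qquad\qquad
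\eta\in[0,\sigma]\ \text{ if }L=L'.
\]

\begin{claim}\label{cl:table}
In both situations, the caps $V$, $U^+$, $U^-$, and $W^+$ determined by $L$ and
$a$ are disjoint from $d_1$. Their rotations by $120\dg$ and by $240\dg$ about
the polar axis are disjoint from $d_2$ and from $d_3$, respectively.
\end{claim}

\begin{proof}
It suffices to treat $d_1$, since $d_2$ and $d_3$ obey the same bounds. Each of
the four caps has a center $(\ell,180\dg\pm\xi)$, where $\xi=60\dg-\alpha$ for
$U^\pm$, and $\xi=0$ for $V$ and $W^+$. The cosine of the angle between this
center and the center of $d_1$ is at most
\[
f(\eta)=\sin\ell\sin\eta-\cos\ell\cos\eta\cos(\xi+\delta).
\]
In all our instances $f$ is negative at both endpoints of the interval for
$\eta$. Since $f''=-f$ and the interval is shorter than $180\dg$, the function
$f$ is negative and convex on it. So its maximum is at an endpoint.

Table~\ref{tab} lists the smaller of the two endpoint values of $\arccos f$, as
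$A_V$, $A_U$, and $A_W$. In every line, $A_V>\rho+b$ and $A_U,A_W>a+b$. The
radius of $d_1$ is at most $b$, so the claim follows.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{cc|rrrr|cc|ccc}
\text{range}&L&\rho&\alpha&\ell^+&M&\rho+b&A_V&a+b&A_U&A_W\\\hline
1&23&71.69&11.14&-14.77&-8.89&131.69&160&117&118.0&149\\
1&18&70.04&26.64&-16.83&7.80&130.04&144&117&118.8&161\\\hline
2&23&71.69&29.28&-6.24&-14.42&134.19&156&122.5&127.1&153\\
2&14&68.66&42.36&-3.77&10.76&131.16&139&122.5&124.2&160\\\hline
3&23&71.69&38.14&-0.22&-17.94&136.69&152&127.5&130.4&153\\
3&10&67.24&51.66&8.40&15.25&132.24&136&127.5&127.9&147
\end{array}
\]
\caption{All entries are in degrees. The entries $A_V,A_U,A_W$ are lower bounds,
and the other computed entries are accurate to within $0.02$.}
\label{tab}
\end{table}

In all six lines we have $45\dg+L/2<a<\min(\rho,90\dg-L)$ and $\cos a<m$, so
Observation~\ref{obs:T}(i) applies. Consider a cap of $D$ that misses $T(L)$. It
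meets each of $d_1,d_2,d_3$. By Claim~\ref{cl:table} and
Observation~\ref{obs:comb}, it is not a combination of $V,U^+,U^-,W^+$, nor of
their rotations by $120\dg$ or by $240\dg$. Hence all its points have latitude at
most $M$.

Suppose now that $d\in D$ misses $T(23\dg)$ and that $d'\in D$ misses
$\overline T(L')$. Let $M$ and $M'$ be the entries of Table~\ref{tab} for
$L=23\dg$ and for $L=L'$. In the base setting, $d$ lies at latitudes at most $M$,
and $d'$ lies at latitudes at least $-M'$. In each of the three ranges
$M+M'<0$, so $d\cap d'=\emptyset$. This is impossible, and therefore one of the
two candidates stabs $D$. \qed

\section{Pseudo-Disks That Need Five Points}\label{sec:pseudo}

\subsection{The Construction}

We use three \emph{bottoms} arranged in a cycle and three \emph{tops} arranged in
a second cycle. Stabbing the bottoms takes three points, and stabbing the tops
takes two more. Thin fingers supply the missing intersections. Each region is
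then replaced by several copies with pairwise disjoint fingers, so that a point
in a finger is of little use. Perturbed copies of a tangent disk also appear in
the lower bound of Har-Peled et al.~\cite{HP}.

We work on the cylinder $(\R/300\mathbb{Z})\times\R$, which the map
$(x,y)\mapsto e^{y/100}e^{2\pi\mathrm{i}x/300}$ embeds in the plane. For
$j\in\{1,2,3\}$, let $B_0^j$ be the union of the rectangles
\begin{align*}
R_j&=[j,\,80-j]\times[j,\,40-j],&
E_j&=[50+j,\,80+j]\times[20+j,\,40+j],\\
F_j&=[50+j,\,50.5+j]\times[40+j,\,70],&
G_j&=[80+j,\,110]\times[20+j,\,20.5+j].
\end{align*}
Its \emph{fingers} are $F_j$ and $G_j$. For $k\in\{1,2\}$, let $C_0^k$ be the
union of the rectangles
\begin{align*}
N_k&=[30+k,\,120-k]\times[50+k,\,90-k],&
A_k&=[-60+k,\,30+k]\times[60+k,\,80-k],\\
H_k&=[110+k,\,110.5+k]\times[30,\,50+k].
\end{align*}
Its \emph{arm} is $A_k$ and its finger is $H_k$. For $i\in\{1,2\}$, let $B_i^j$
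and $C_i^k$ be the translates of these sets by $(100i,0)$. Subscripts $i$ are
read modulo $3$. The nine sets $B_i^j$ are the bottoms, and the six sets $C_i^k$
are the tops.

Each set is a simple polygon of width less than $300$, so its image in the plane
is a Jordan region. The $x$-range of $B_i^j$ is contained in $[1,110]+100i$, and
that of $C_i^k$ is contained in $[-59,119]+100i$.

\subsection{Correctness}

\begin{claim}\label{cl:cross}
The boundaries of any two of the fifteen sets meet in exactly two points, and
they cross there.
\end{claim}

\begin{proof}
Up to translation by multiples of $(100,0)$, there are seven kinds of pairs.
\begin{enumerate}
\item $B_0^j$ and $B_0^{j'}$ with $j<j'$. The rectangle $R_{j'}$ lies in the
interior of $R_j$. The boundary of $B_0^{j'}$ leaves $B_0^j$ at $(80+j,20+j')$,
runs outside it around $G_{j'}$, $E_{j'}$, and $F_{j'}$, and re-enters it at
$(50+j',40+j)$.
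\item $C_0^1$ and $C_0^2$. The set $N_2\cup A_2$ lies in the interior of
$N_1\cup A_1$. The finger $H_2$ leaves through the bottom side of $N_1$ and
misses $H_1$.
\item $B_0^j$ and $B_1^{j'}$. They meet only where $G_j$ enters $R_{j'}+(100,0)$
through its left side.
\item $C_0^k$ and $C_1^{k'}$. They meet only where the arm of $C_1^{k'}$, which is
$[40+k',130+k']\times[60+k',80-k']$, enters $N_k$ through its right side.
\item $B_0^j$ and $C_0^k$. They meet only where $F_j$ enters $N_k$ through its
bottom side.
\item $B_0^j$ and $C_1^k$. They meet only where $F_j$ enters the arm of $C_1^k$
through its bottom side.
\item $B_0^j$ and $C_2^k$. They meet only where the finger of $C_2^k$, which is
$[10+k,10.5+k]\times[30,50+k]$, enters $R_j$ through its top side.
\end{enumerate}
In items 3--7 the entering rectangle ends in the interior of the other one, so
exactly its two long sides cross the other boundary, once each.
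\end{proof}

The fifteen sets are therefore pairwise intersecting pseudo-disks. The difference
of two Jordan regions whose boundaries cross exactly twice is connected, so the
family is also non-piercing.

\begin{claim}\label{cl:five}
No four points stab the fifteen sets.
\end{claim}

\begin{proof}
Suppose that a set $S$ of at most four points stabs them. The rectangles
$K_i=[1,83]\times[1,43]+(100i,0)$ are pairwise disjoint, and $B_i^j$ is contained
in the union of $K_i$ and its own two fingers.

Assume first that some $K_i$, say $K_0$, contains no point of $S$. The six fingers
of $B_0^1,B_0^2,B_0^3$ are pairwise disjoint, so three points of $S$ lie in these
fingers. Their $x$-coordinates lie in $[51,110]$, so they miss every $B_2^j$ and
every $C_2^k$. Thus a single point must lie in $B_2^1$, $B_2^2$, and $C_2^1$. By
item~5 above, it lies in fingers of both $B_2^1$ and $B_2^2$, which is
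impossible.

Hence $S$ contains a point $p_i\in K_i$ for each $i$. The top $C_i^k$ meets
$K_0\cup K_1\cup K_2$ only in the part of its finger that lies in $K_{i+1}$. The
fingers of $C_i^1$ and $C_i^2$ are disjoint. So, for each $i$, at least one of
these two tops contains none of $p_0,p_1,p_2$. The fourth point must then lie in
tops with all three subscripts. But the intervals $[-59,119]$, $[41,219]$, and
$[141,319]$ have no common point modulo $300$.
\end{proof}

Claims~\ref{cl:cross} and~\ref{cl:five} prove Theorem~\ref{thm:pseudo}. The
example needs exactly five points, since it is stabbed by $(40,20)$, $(140,20)$,
$(240,20)$, $(55,70)$, and $(260,70)$.

\section{Geometric Observations}\label{sec:obs}

The \emph{pole} of a cap with center $u$ and radius $\theta<90\dg$ is
$v=u/\cos\theta$. Thus $|v|=\sec\theta$, and the cap is $\{p: p\cdot v\ge1\}$. We
call a cap a \emph{combination} of other caps if its pole is a convex combination
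of their poles.

\begin{observation}\label{obs:comb}
If several caps all miss a set $X$, then so does each of their combinations.
\end{observation}

\begin{proof}
For each $p\in X$, the condition $p\cdot v<1$ is convex in $v$.
\end{proof}

Let $T$ be a set of four points on the sphere whose convex hull has the origin in
its interior. Then $T$ stabs every cap of radius at least $90\dg$. A smaller cap
misses $T$ if and only if its pole is interior to the tetrahedron
$P=\{v: v\cdot t\le1\text{ for all }t\in T\}$. The vertices of $P$ are the poles
of the caps that have three points of $T$ on their boundary. Its edges consist of
poles of caps that have two points of $T$ on their boundary.

\begin{observation}\label{obs:corner}
Let $a<90\dg$, and suppose that every edge of $P$ has a point of norm at most
$\sec a$. For a vertex of norm greater than $\sec a$, define its \emph{corner} as
the convex hull of the vertex and of the nearest point of norm $\sec a$ on each
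of its three edges. Then the pole of any cap of radius at least $a$ that misses
$T$ lies in a corner.
\end{observation}

\begin{proof}
Cutting off the corners leaves a polytope whose vertices lie on edges of $P$ and
have norm at most $\sec a$. By the strict convexity of the norm, a point of this
polytope with norm at least $\sec a$ is one of its vertices. Such a point is not
interior to $P$.
\end{proof}

\begin{observation}\label{obs:T}
Let $d$ be a cap of radius at least $a$ that misses $T(L)$.
\begin{enumerate}
\item[(i)] Suppose that $45\dg+L/2<a<\min(\rho,90\dg-L)$ and $\cos a<m$. Then
either all points of $d$ have latitude at most $M$, or some rotation of $d$ about
the polar axis by a multiple of $120\dg$ is a combination of $V,U^+,U^-,W^+$.
\item[(ii)] Suppose that $\rho<a<90\dg$. Then all points of $d$ have latitude at
most $M$.
\end{enumerate}
\end{observation}

\begin{proof}
We describe $P$ for $T=T(L)$, identifying caps with their poles. A cap of radius
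$\theta$ with the north pole on its boundary has a center of the form
$(90\dg-\theta,\,120\dg+x)$. Its boundary passes through $(-L,120\dg)$ if and only
if
\[
\cos\theta=\sin\theta\cos L\cos x-\cos\theta\sin L,
\qquad\text{that is,}\qquad \cos x=k\cot\theta .
\]
The values $x=\pm60\dg$ give two vertices of $P$, of radius $\rho$, and the one
with $x=60\dg$ is $V$. The values in between give the edge joining them. Its
smallest radius is $45\dg+L/2$, at $x=0$, and radius $a$ occurs at $x=\pm\alpha$.

Three of the vertices of $P$ are thus $V$ and its rotations. The fourth is the cap
$Z$ of all points of latitude at most $-L$. The edge from $V$ to $Z$ consists of
the caps through $(-L,120\dg)$ and $(-L,240\dg)$ with centers $(\ell,180\dg)$,
where $90\dg-\rho\ge\ell\ge-90\dg$. Their radii satisfy
\[
\cos\theta=\tfrac12\cos L\cos\ell-\sin L\sin\ell=m\cos(\ell+\psi).
\]
The smallest radius on this edge is $\arccos m$, at $\ell=-\psi$, and radius $a$
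can occur only at $\ell=\ell^\pm$.

In both (i) and (ii), Observation~\ref{obs:corner} applies. In (i) there are four
corners. The corner of $V$ is spanned by $V,U^+,U^-,W^+$, and two more are its
rotations. The corner of $Z$ is spanned by $Z$, $W^-$, and the two rotations of
$W^-$. In (ii) only $Z$ can have a corner. It must have one, since $d$ exists, and
this corner is spanned by the same four caps.

Finally, the largest latitude on $W^-$ is $M$. Since $W^-$ contains
$(-L,120\dg)$, we have $M\ge-L$. So the four caps spanning the corner of $Z$ miss
all points of latitude greater than $M$. By Observation~\ref{obs:comb}, so do
their combinations.
\end{proof}

\end{document}
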